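# Large left ideals in finite skew braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsang and Damele proved that, with two obvious exceptions, a finite skew brace has a non-trivial proper left ideal. We determine how large a proper left ideal it must have. For $D\ge 400$, a finite skew brace of order at least $D!/2$ has a proper left ideal of order at least $D(D-1)/2$, unless it has prime order or is almost trivial on a quasisimple group. This bound is attained for almost all primes $D$. We also classify the finite skew braces without characteristic left ideals and count the minimal Hopf–Galois structures on every finite separable extension. Finally, we show that every skew brace embeds in a left-simple one.

## 1. Introduction

A *skew brace* is a set $A$ with two group operations satisfying $a\circ(bc)=(a\circ b)a^{-1}(a\circ c)$. The maps $\lambda_a(x)=a^{-1}(a\circ x)$ are automorphisms of the additive group $(A,\cdot)$. A *left ideal* is a subgroup of $(A,\cdot)$ invariant under all $\lambda_a$. A skew brace $A\neq1$ is *left-simple* if its only left ideals are $1$ and $A$. Every group $N$ gives skew braces $\mathrm{Triv}(N)$, with $a\circ b=ab$, and $\mathrm{aTriv}(N)$, with $a\circ b=ba$. Logarithms are to base $2$.

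### Previous results

Ballester-Bolinches et al. [1] proved that a finite skew brace $A\ne1$ with no non-trivial proper sub-skew brace has prime order. Tsang [18] classified the finite left-simple skew braces whose additive group is abelian or simple. Damele [5] completed the classification:

> The finite left-simple skew braces are $\mathrm{Triv}(C_p)$, for $p$ prime, and $\mathrm{aTriv}(T)$, for $T$ non-abelian simple.

Let $m(A)$ be the largest order of a proper left ideal of $A$. Damele's theorem says that $m(A)\ge2$ outside these two families. To my knowledge, no better general lower bound was known.

### New results

**Theorem 1.** *There is an absolute constant $C_0\ge1$ with the following property. For $t\ge2$ put*
$$f(t)=\min\{\,9\log t,\ \ \log t+2\log\log t+C_0\,\}.$$
*Let $A\neq1$ be a finite skew brace with additive group $N$, and let $m=m(A)$. Then one of the following holds.*

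1. *$A\cong\mathrm{Triv}(C_p)$ for a prime $p$.*
2. *$A\cong\mathrm{aTriv}(Q)$ for a quasisimple group $Q$.*
3. *$m\ge2$ and $|A|\le m^{f(m)}$. In particular, $|A|\le m^{9\log m}$.*
4. *$N$ is perfect and $N/Z(N)\cong\mathrm{Alt}(d)^n$ with $d\ge20$. Moreover $m\ge|Z(N)|\binom d2$ if $n=1$, and $m\ge|Z(N)|(2d)^n$ if $n\ge2$.*

The Tsang–Damele theorem is the case $m=1$, and our proof does not assume it. The exception (2) is needed, since $m(\mathrm{aTriv}(\mathrm{SL}_2(p)))=2$ for every prime $p\ge5$. The leading term $\log t$ of $f$ is optimal: for $r\geq3$, the skew brace $\mathrm{aTriv}(\mathrm{AGL}_r(2))$ has $m=2^r$ and order greater than $m^{\log m}$.

Theorem 1 gives an exact extremal bound.

**Theorem 2.** *Let $D\ge400$ be an integer. Let $A$ be a finite skew brace with $|A|\ge D!/2$, not as in (1) or (2) above. Then*
$$m(A)\ge\binom D2.$$
*If $D$ is a prime not of the form $(q^k-1)/(q-1)$ with $q$ a prime power, then equality holds for some such $A$ of order $D!/2$.*

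Almost all primes satisfy the last condition. By Stirling's formula and the prime number theorem, the least value of $m(A)$ over skew braces of order at least $n$, outside (1) and (2), is therefore
$$\Big(\frac12+o(1)\Big)\Big(\frac{\log n}{\log\log n}\Big)^2 .$$
Through the correspondence of [17], the same bounds apply to the dimensions of proper Hopf subalgebras in Hopf–Galois structures on Galois extensions.

Our key proposition holds for transitive subgroups of holomorphs, not only regular ones. This gives two further extensions of [5].

**Theorem 3.** *A finite skew brace $A\ne1$ has no non-trivial proper left ideal invariant under $\mathrm{Aut}(A)$ if and only if it is $\mathrm{Triv}(T^n)$ or $\mathrm{aTriv}(T^n)$ for a finite simple group $T$, possibly abelian.*

A Hopf–Galois structure is *minimal* if its Hopf algebra has exactly two Hopf subalgebras. Ezome and Greither [7] introduced this notion and raised the problem of bounding the number of minimal structures. Damele's theorem settles the case of Galois extensions.

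**Theorem 4.** *Let $L/K$ be a finite separable extension of degree greater than $1$. Let $\Gamma$ be the Galois group of its normal closure, acting on the $K$-embeddings of $L$. The number of minimal Hopf–Galois structures on $L/K$ is:*

- *two, if $\Gamma$ is primitive with a non-abelian regular normal subgroup, or if $\Gamma=\mathrm{PSL}_2(7)\wr\Pi$ in product action on $8^r$ points with $\Pi\le\mathrm{Sym}(r)$ transitive;*
- *one, if $\Gamma$ has a regular minimal normal subgroup and is not as above;*
- *zero otherwise.*

Finally, the classification of left-simple skew braces fails as soon as finiteness is weakened to local finiteness.

**Theorem 5.** *Every skew brace embeds in a left-simple skew brace. Every finite skew brace embeds in a finite skew brace with simple additive group and exactly three left ideals, and also in a countable, locally finite, left-simple skew brace.*

The subgroup $J$ in Section 3 comes from Tsang [18]. The subgroup $J'$, and the idea of combining Scott's lemma with valuations of $n!$, come from Damele [5]. Further credits are given in Sections 5 and 6.

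## 2. Notation and quoted results

Let $N$ be a group, and write $\iota_a(x)=axa^{-1}$. Each $g\in\mathrm{Hol}(N)\le\mathrm{Sym}(N)$ can be written as
$$g(x)=g(1)\,\lambda_g(x)=\rho_g(x)\,g(1).$$
Here $\lambda,\rho:\mathrm{Hol}(N)\to\mathrm{Aut}(N)$ are homomorphisms, and
$$\rho_g\lambda_g^{-1}=\iota_{g(1)}.\tag{2.1}$$
The kernel of $\lambda$ is the group $N_L$ of left translations $L_a$. The kernel of $\rho$ is the group $N_R$ of right translations $R_a$. Each is the centraliser of the other in $\mathrm{Sym}(N)$, and $gR_ag^{-1}=R_{\lambda_g(a)}$. Conjugation by $x\mapsto x^{-1}$ interchanges $N_L$ with $N_R$, and $\lambda$ with $\rho$.

Given $G\le\mathrm{Hol}(N)$, call a subgroup of $N$ *invariant* if $\lambda(G)$ preserves it. Skew braces with additive group $N$ correspond to regular subgroups $G=\{x\mapsto a\circ x: a\in A\}$ of $\mathrm{Hol}(N)$ [9]. The left ideals are then the invariant subgroups. The groups $N_L$ and $N_R$ give $\mathrm{Triv}(N)$ and $\mathrm{aTriv}(N)$ respectively.

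If $N=XY$ for subgroups with $X\cap Y=1$, the maps $z\mapsto xzy^{-1}$ ($x\in X$, $y\in Y$) form a regular subgroup of $\mathrm{Hol}(N)$. We denote the resulting skew brace by $\mathcal B(X,Y)$. Its left ideals are the subgroups of $N$ normalised by $Y$.

We use the following results, several of which depend on the classification of finite simple groups. Here $T$ is a finite non-abelian simple group, and $\mu(T)$ is the least index of a proper subgroup.

**(F1)** We have $|\mathrm{Out}\,T|<\mu(T)$ [13, Lemma 8], $|\mathrm{Out}\,T|^3<|T|$ [8, Lemma 4.8], and $|\mathrm{Out}\,T|\le3\log\mu(T)$ [11, Lemma 7.7].

**(F2)** If $T$ is neither alternating nor a Mathieu group, then $|T|<\mu(T)^{1+\log\mu(T)}$ [16, Theorem 1.1].

**(F3)** Let $N$ be a normal subgroup of a finite group $X$. If all elements of some coset $xN$ are conjugate in $X$, then $N$ is soluble [12, Theorem B].

**(F4)** (Scott's lemma.) A subgroup of $T^n$ that projects onto every factor is a direct product of full diagonal subgroups, whose supports partition the set of factors. See [5, Section 2].

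**(F5)** If $d\ge20$ and $U<\mathrm{Alt}(d)$ has index less than $\binom d3$, then $U$ lies between the pointwise and setwise stabilisers of a set of one or two points [6, Theorem 5.2A].

**(F6)** A finite group $X$ of composite order has a proper subgroup of order at least $|X|^{1/2}$ [14].

**(F7)** The transitive actions of groups $T$ of prime power degree $p^a>1$ are as follows [10]:

- $\mathrm{Alt}(p^a)$ in its natural action;
- $\mathrm{PSL}_k(q)$ on points or hyperplanes, with $p^a=(q^k-1)/(q-1)$;
- $\mathrm{PSL}_2(11)$ or $M_{11}$ of degree $11$, and $M_{23}$ of degree $23$;
- $\mathrm{PSU}_4(2)$ of degree $27$.

We also use Legendre's bound $v_p(n!)<n/(p-1)$ for the $p$-adic valuation.

## 3. Invariant subgroups of $T^n$

**Proposition 6.** *If the absolute constant $C_0$ is large enough, the following holds. Let $N=T_1\times\dots\times T_n$ with each $T_i\cong T$ non-abelian simple. Let $G\le\mathrm{Hol}(N)$ be transitive on $N$, with $\lambda(G)$ transitive on the factors. Suppose that $G$ contains neither $N_L$ nor $N_R$. Then there is an invariant subgroup $1<Y<N$ such that either*

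- *(a) $|N|\le|Y|^{f(|Y|)}$, or*
- *(b) $T=\mathrm{Alt}(d)$ with $d\ge20$, and $|Y|\ge(2d)^n$. If moreover $n=1$ and $|G|\le d!$, then $|Y|\ge\binom d2$.*

**Proof.** Put $H=\lambda(G)$ and $o=|\mathrm{Out}\,T|$, and define
$$J=\{x\in N:\iota_x\in\lambda(G)\},\qquad J'=\{x\in N:\iota_x\in\rho(G)\}.$$
These subgroups are preserved by $\lambda(G)$ and $\rho(G)$ respectively. By (2.1), both $\lambda(G)$ and $\rho(G)$ are transitive on the factors. So the $n$ projections of $J$ have the same order, and likewise for $J'$. Let $W$ and $W'$ be the projections of $J$ and $J'$ to $T_1$.

For a candidate $Y$, write $\tau=\log|N|/\log|Y|$. To prove (a) we need both $\tau\le9\log|Y|$ and $\tau\le\log|Y|+2\log\log|Y|+O(1)$.

**Step 1: $J\ne N$ and $J'\ne N$.**

By symmetry it suffices to treat $J$. Suppose that $\mathrm{Inn}\,N\le H$. The invariant subgroup $\{x:R_x\in G\}$ is then normal in $N$. It is proper, and $H$ is transitive on the factors, so it is trivial. Thus $\rho$ is injective on $G$.

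By (2.1), $\rho(G)\le H$, so $|G|=|\rho(G)|\le|H|\le|G|$. Hence $\lambda$ and $\rho$ are both isomorphisms $G\to H$, and $\theta:\lambda_g\mapsto\rho_g$ is an automorphism of $H$.

The group $\mathrm{Inn}\,N$ is minimal normal in $H$ and has trivial centraliser in $\mathrm{Aut}\,N$. It is therefore the socle of $H$. So $\theta$ acts on $\mathrm{Inn}\,N$ as conjugation by some $\varphi\in\mathrm{Aut}\,N$. For $h\in H$, the elements $\theta(h)$ and $\varphi h\varphi^{-1}$ induce the same automorphism of $\mathrm{Inn}\,N$, so they are equal. Now (2.1) gives
$$\varphi^{-1}\iota_{g(1)}=\lambda_g\varphi^{-1}\lambda_g^{-1}\qquad(g\in G).$$
Since $G$ is transitive, all elements of $\varphi^{-1}\mathrm{Inn}\,N$ are conjugate in $\mathrm{Aut}\,N$. This contradicts (F3).

**Step 2: a divisibility relation.**

If $L_x\in G$, then $x\in J'$, because $\rho(L_x)=\iota_x$. Also $|N|$ divides $|G|=|G\cap N_L|\,|H|$. Hence $|N:J'|$ divides $|H|$. Define
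$$u=\begin{cases}|T_1:W'|^2&\text{if }W'\ne T_1,\\ |T|&\text{if }W'=T_1.\end{cases}$$
In the first case, $u^n$ divides $|N:J'|^2$ because $J'$ lies in the product of its projections. In the second case, (F4) and transitivity on the factors give $J'\cong T^s$ with $s\mid n$. Step 1 gives $s\le n/2$, so again $u^n$ divides $|N:J'|^2$. Thus
$$u\ge25\qquad\text{and}\qquad u^n\ \text{divides}\ |H|^2.\tag{3.1}$$

**Step 3: the case $W=T_1$.**

Take $Y=J$. By (F4), it is a product of $r$ full diagonal subgroups. Their supports have the same size, which is $\tau=n/r$. The kernel of the action of $H$ on the factors preserves each of these diagonal subgroups. It acts faithfully on $J$, since $J$ projects onto every factor. So $|H|$ divides $|\mathrm{Aut}\,T|^r\,n!$.

By (3.1), every prime $p$ satisfies
$$\tau\Big(v_p(u)-\frac2{p-1}\Big)\le2\,v_p(|\mathrm{Aut}\,T|).$$
Put $u_0=u/\gcd(u,12)>2$. For $p\mid u_0$, the bracket is at least $v_p(u_0)/2$, as one sees separately for $p=2$, $p=3$ and $p\ge5$. Hence $u_0^{\tau}$ divides $|\mathrm{Aut}\,T|^4$, which is less than $|T|^6$ by (F1). Therefore
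$$\tau\le\frac{6\log|T|}{\log u_0}\le6\log|Y|.$$
If $u_0\ge64$, then $\tau\le\log|Y|$. Otherwise $u<768$, which bounds $|T|$ and hence $\tau$ absolutely. So (a) holds.

**Step 4: the case $W\ne T_1$.**

Now $|H|$ divides $|J|\,|\mathrm{Out}\,N|$, which divides $|W|^no^nn!$. By (3.1),
$$v_p(u)<2v_p(|W|o)+\frac{2}{p-1}$$
for every prime $p$. So $u$ divides $2(|W|o)^2$. Using $o^3<|T|$ when $W'=T_1$, we obtain
$$|T|<8|W|^6\quad\text{if }W'=T_1,\qquad\quad |T_1:W'|\ \text{divides}\ |W|o\quad\text{if }W'\ne T_1.\tag{3.2}$$
In both cases $W\ne1$, since $|T|\ge60$ and $o<\mu(T)$.

Identify $T_1$ with $T$. Let $\Lambda\le\mathrm{Aut}\,T$ be the group induced by the stabiliser of $T_1$ in $H$. Choose a proper $\Lambda$-invariant subgroup $K$ of $T$ of largest order $k$. As $W$ is $\Lambda$-invariant, $k\ge|W|>1$.

The subgroup $N_T(K)$ is proper and $\Lambda$-invariant, so $N_T(K)=K$. If $k\le5$, then $K$ would be a self-normalising abelian Sylow subgroup, contrary to Burnside's normal complement theorem. Hence $k\ge6$, and $x:=\log k>2.5$.

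The images of $K$ under $H$ consist of exactly one subgroup in each factor. Let $Y$ be their product. It is proper and invariant, with $|Y|=k^n$ and $\tau=\log|T|/x$. Since $f$ is increasing, (a) follows whenever $\tau\le f(k)$.

If $W'=T_1$, then $|T|<8k^6<k^8$, so $\tau<8$ and (a) holds. We may therefore assume, by (3.2), that $\mu(T)\le ko$.

If $T$ is a Mathieu group or $\mathrm{Alt}(d)$ with $d\le19$, then $\log|T|<56<9x^2$. So $\tau<\min\{9x,23\}$, and (a) holds.

Suppose that $T$ is neither alternating nor a Mathieu group, and put $y=\log\mu(T)$. By (F1), $y-\log(3y)\le x$. The left side is increasing for $y\ge2$, and $\log(9x)\le1.8x$ for $x\ge2.5$. So $y\ge3x$ would give $x\ge1.2x$. Hence $y<3x$, and
$$y\le x+\log(9x)\le2.8x.$$
By (F2), $\tau\le y(1+y)/x$. This is at most $2.8\cdot3.2\,x<9x$, and also at most $x+2\log x+O(1)$. So (a) holds.

**Step 5: the remaining case $T=\mathrm{Alt}(d)$, $d\ge20$.**

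Keep $K$ and $Y$ from Step 4, and regard $\Lambda$ as a subgroup of $\mathrm{Sym}(d)$.

If $\Lambda$ is intransitive or imprimitive, it lies in a subgroup $\mathrm{Sym}(a)\times\mathrm{Sym}(b)$ or $\mathrm{Sym}(a)\wr\mathrm{Sym}(b)$. Intersecting this with $T$ and using $j!\ge2^{j-1}$ gives $k\ge2^{d-3}\ge\binom d2\ge2d$. So (b) holds.

Now let $\Lambda$ be primitive. The orbits of $K$ are blocks for $\Lambda$, so $K$ is transitive. If $K$ were regular, its normaliser in $\mathrm{Sym}(d)$ would have order $d\,|\mathrm{Aut}\,K|\ge3d$, because a group of order at least $7$ has at least three automorphisms. This contradicts $N_T(K)=K$. So $k\ge2d$.

Finally, suppose that $n=1$, $|G|\le d!$ and $k<\binom d2$. Put $P=\rho(G)\le\mathrm{Sym}(d)$. By Step 1, neither $\Lambda=H$ nor $P$ contains $T$. In particular $|\Lambda|\le2|\Lambda\cap T|\le2k<d(d-1)$.

By (2.1) and transitivity, $PT=\Lambda T=P\Lambda$. Therefore
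$$|T:P\cap T|=|P\Lambda:P|\le|\Lambda|<\binom d3 .$$
By (F5), $P\cap T$ lies between the pointwise and setwise stabilisers of a set $\Delta$ of size $1$ or $2$. The complement of $\Delta$ is the unique longest orbit of $P\cap T$, so $P$ stabilises $\Delta$.

If $|\Delta|=2$, then $\Lambda$ is transitive on $2$-subsets, and hence regular on them by the bound on $|\Lambda|$. Every involution fixes a $2$-subset, so $|\Lambda|$ is odd. Thus $\Lambda<T$ and $k\ge|\Lambda|=\binom d2$, a contradiction.

If $|\Delta|=1$, then $\mathrm{Alt}(d-1)$ is a composition factor of $P$, and so of $G$. It is larger than $\Lambda$, so it is a composition factor of $G\cap\ker\lambda$. Hence $|\Lambda|\le d!/|\mathrm{Alt}(d-1)|=2d$. A primitive group with point stabiliser of order at most $2$ is cyclic or dihedral of prime degree. So $\Lambda\le\mathrm{AGL}_1(d)$. Then $\Lambda$ normalises $\mathrm{AGL}_1(d)\cap T$, which has order $\binom d2$. This is again a contradiction. ∎

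## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $G\le\mathrm{Hol}(N)$ be the regular subgroup attached to $A$. Assume that (1), (2) and (3) fail. Note that $f(t)\ge1+\log t\ge2$. So $|N|>m^2$, and in particular
$$N\text{ is not a product of two proper left ideals.}\tag{4.1}$$

Choose $I$ maximal among the proper left ideals that are normal in $N$. Then $\bar N=N/I$ is characteristically simple, and $C_N(I)$ is a left ideal that is normal in $N$.

Suppose that $C_N(I)\le I$. Then $I\ne1$. Since $I$ is generated by at most $\log|I|$ elements,
$$|N|\le|I|\,|\mathrm{Aut}\,I|\le m^{1+\log m},$$
which gives (3). So $C_N(I)I=N$ by maximality, and (4.1) shows that $I\le Z(N)$.

Suppose that $\bar N$ is an elementary abelian $p$-group. Then $N$ is nilpotent. Its Sylow $p$-subgroup and Hall $p'$-subgroup are left ideals, so $N$ is a $p$-group by (4.1). The $p$-group $\lambda(G)$ acts irreducibly on $\bar N$, whence $|\bar N|=p$. Now $I=1$ gives (1), and $I\ne1$ gives $|N|=p|I|\le m^2$. Both are excluded.

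Hence $\bar N\cong T^n$ with $T$ non-abelian simple, $\lambda(G)$ is transitive on the factors, and $I=Z(N)$. Since $N'I=N$, (4.1) shows that $N$ is perfect. Let $\bar G\le\mathrm{Hol}(\bar N)$ be the transitive group induced by $G$.

Suppose that $\bar G\ge\bar N_R$. If $g\in G$ induces a right translation of $\bar N$, then $\rho_g$ is trivial on $N/Z(N)$. The map $x\mapsto x^{-1}\rho_g(x)$ is then a homomorphism $N\to Z(N)$, and it is trivial because $N$ is perfect. Thus $g\in N_R$. The subgroup $E=\{x:R_x\in G\}$ therefore satisfies $EZ(N)=N$, so $E\ge E'=N'=N$. By regularity $G=N_R$. Then $\lambda(G)=\mathrm{Inn}\,N$, which forces $n=1$, and (2) holds. This is a contradiction.

If $\bar G\ge\bar N_L$, the same argument gives $G=N_L$. Every subgroup of $N$ is then a left ideal, and (F6) gives $|N|\le m^2$. This is also a contradiction.

So Proposition 6 applies to $\bar G$. The preimage of the resulting subgroup $Y<\bar N$ is a proper left ideal, so $|I||Y|\le m$. Case (a) would give
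$$|N|\le|I|\,|Y|^{f(|Y|)}\le m^{f(m)}.$$
Hence case (b) holds. If $n=1$, then $|I|\le2$, because the Schur multiplier of $\mathrm{Alt}(d)$ has order $2$. Thus $|\bar G|\le|N|\le d!$, and the last assertion of (b) applies. This proves (4). ∎

**Proof of Theorem 2.** Put $t=\log D$ and suppose that $m=m(A)<\binom D2<D^2/2$. Since $D!/2\ge(D/e)^D$,
$$\log|A|>D(t-1.45).\tag{4.2}$$

In case (3) of Theorem 1,
$$\log|A|<9(2t-1)^2\le9(4t+3)(t-1.45)<D(t-1.45).$$
The middle inequality holds for $t\ge5$, and the last for $D\ge400$. This contradicts (4.2).

In case (4) with $n=1$, we have $d!\ge|A|\ge D!/2$. So $d\ge D$ and $m\ge\binom D2$, a contradiction.

In case (4) with $n\ge2$, we have $2d\le\sqrt m$. Therefore
$$\log|A|\le\log|Z(N)|+nd\log d\le d\log m\le\tfrac12\sqrt m\,\log m<0.71\,Dt.$$
This contradicts (4.2), as $t>5$. The bound is proved.

For sharpness, let $D$ be a prime as in the statement, and let $C$ be generated by a $D$-cycle. Put $A=\mathcal B(\mathrm{Alt}(D-1),C)$, with additive group $\mathrm{Alt}(D)$. The normaliser of $C$ in $\mathrm{Alt}(D)$ is a left ideal of order $\binom D2$. In particular, $A$ is not almost trivial.

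Let $Y$ be any proper left ideal. Then $YC$ is a transitive subgroup of $\mathrm{Alt}(D)$. It is proper, since otherwise $Y$ would be a non-trivial proper normal subgroup. By Burnside's theorem on groups of prime degree, $YC$ either lies in a conjugate of $\mathrm{AGL}_1(D)$ or has a transitive non-abelian simple socle. The choice of $D$ and (F7) exclude the second possibility. Hence $|Y|\le\binom D2$. ∎

## 5. Transitive groups without invariant subgroups

The group $\mathrm{AGL}_3(2)$ contains transitive subgroups $S\cong\mathrm{PSL}_2(7)\cong\mathrm{GL}_3(2)$. Each of them normalises exactly two regular elementary abelian subgroups of $\mathrm{Sym}(8)$ [4, Lemma 4.1 and Remark 4.2].

**Proposition 7.** *Let $N\ne1$ be finite and let $G\le\mathrm{Hol}(N)$ be transitive. Then $1$ and $N$ are the only invariant subgroups if and only if one of the following holds.*

- *(a) $N_R$ is a minimal normal subgroup of $G$.*
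- *(b) $N_L\le G$ and $G$ is primitive.*
- *(c) $N=(\mathbb F_2^3)^r$ and $G=S\wr\Pi$ in product action, with $S$ as above and $\Pi\le\mathrm{Sym}(r)$ transitive.*

This statement overlaps with the work of Baumeister [3] and Liebeck–Praeger–Saxl [15] on transitive subgroups of primitive groups, where family (c) already appears. Byott [4] treated the case where $N$ and the point stabilisers are soluble. We give a short direct proof of the form we need.

**Proof.** If $N_R\le G$, invariant subgroups correspond to normal subgroups of $G$ inside $N_R$. If $N_L\le G$, then $\lambda(G)$ is the stabiliser of $1$, and invariant subgroups correspond to its overgroups in $G$. The groups in (c) are clearly irreducible on $N$.

It remains to derive (c), assuming that $1$ and $N$ are the only invariant subgroups and that $G$ contains neither $N_L$ nor $N_R$. The group $N$ is characteristically simple, so by Proposition 6 it is a vector space $V$ over some $\mathbb F_p$.

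*Reduction to one simple factor.* The translations in $G$ form a proper invariant subspace, which must be zero. So $V$ is a faithful irreducible $G$-module, and $O_p(G)=1$. The orbits of a non-trivial normal subgroup of $G$ have a common length, which is a power of $p$ greater than $1$. Thus $G$ has no abelian minimal normal subgroup. Its socle is $E=T_1\times\dots\times T_r$ with each $T_i$ non-abelian simple.

By Clifford's theorem, $V$ is a semisimple $E$-module, and $C_V(E)=0$. Write $V=V_0\oplus V_1\oplus\dots\oplus V_r$. For $i\ge1$, $V_i$ is the sum of the irreducible submodules on which only $T_i$ acts non-trivially. The summand $V_0$ is the sum of the other irreducible submodules.

We claim that $H^1(E,V_0)=0$. Let two factors $T_i\ne T_j$ act non-trivially on an irreducible submodule $M$. Then $C_M(T_i)=0$, so restriction embeds $H^1(E,M)$ in $H^1(T_i,M)^{T_j}$. As a $T_j$-module, $H^1(T_i,M)$ is a section of a direct sum of copies of $M$. It therefore has no trivial composition factor, and the claim follows.

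Since $E$ fixes no point in its affine action, $H^1(E,V)\ne0$. So the invariant subspace $V_0$ is proper, and hence zero. The remaining $V_i$ are non-zero by faithfulness, and are permuted transitively by irreducibility.

For $j\ne i$, the perfect group $T_i$ acts on the coordinate $V_j$ by translations, hence trivially. So the affine action of $E$ is the product of the affine actions of the $T_i$ on the $V_i$. In particular, all orbits of $T=T_1$ on $V_1$ have the same length $p^a>1$.

*Identifying $T$.* By (F7), these orbits all have the same permutation character $\pi$. (The two actions listed for $\mathrm{PSL}_k(q)$ have equal characters, as do the two actions of $\mathrm{PSL}_2(11)$.) An element $t\in T$ fixes $\pi(t)|V_1|/p^a$ points of $V_1$, and its fixed set is empty or an affine subspace. Hence every non-zero value of $\pi$ is a power of $p$. This excludes the following cases.

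- If $a=1$, non-identity elements fix at most one point of an orbit. Then $T$ is cyclic or a Frobenius group, which is impossible.
- In $\mathrm{Alt}(p^a)$, both $p^a-3$ and $p^a-4$ are values of $\pi$. They cannot both be powers of $p$.
- In $\mathrm{PSU}_4(2)$, an element of order $5$ has $\pi(t)\equiv2\pmod5$ and $\pi(t)<27$.
- In $\mathrm{PSL}_k(q)$ with $k\ge3$, a transvection has $\pi(t)=(p^a-1)/q$, which exceeds $1$ and is prime to $p$.

So $T=\mathrm{PSL}_2(q)$ with $q+1=p^a$. Some element fixes exactly two projective points, so $p=2$. Thus $q=2^a-1\ge7$ is a Mersenne prime.

A Borel subgroup fixes exactly one point in each orbit, so its fixed set in $V_1$ is an affine subspace of codimension $a$. Two distinct Borel subgroups generate $T$. Their fixed sets are therefore disjoint, and their direction spaces meet in $C_{V_1}(T)=0$. Affine subspaces with complementary directions always meet, so $\dim V_1\le2a-1$.

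An element of order $q$ is conjugate to $(q-1)/2$ of its powers. It therefore has at least that many eigenvalues on $V_1\otimes\overline{\mathbb F}_2$. Thus $2^{a-1}-1\le2a-1$, which forces $q=7$ and $\dim V_1\le5$. The non-trivial irreducible $\mathbb F_2\mathrm{PSL}_2(7)$-modules have dimensions $3$, $3$ and $8$. Hence $\dim V_1=3$, and $T$ is transitive on $V_1$.

Now $E$ is transitive, so elements of $G$ fixing $0$ identify all the pairs $(T_i,V_i)$ with one pair $(S,\mathbb F_2^3)$. The complement $S$ is self-normalising in $\mathrm{AGL}_3(2)$, since it centralises no non-zero translation. Therefore $S^r\le G\le S\wr\mathrm{Sym}(r)$, and (c) holds. ∎

**Proof of Theorem 3.** The listed skew braces have the stated property, because their automorphism group is $\mathrm{Aut}(T^n)$.

Conversely, suppose that $A$ has the property. Its additive group $N$ is then characteristically simple. The group $\mathrm{Aut}(A)$ normalises the regular subgroup $G$ attached to $A$, and Proposition 7 applies to $X=G\,\mathrm{Aut}(A)$.

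In case (c), the unique minimal normal subgroup $S^r$ is too large to lie in the regular normal subgroup $G$. So (a) or (b) holds, and one of $N_L,N_R$ is a minimal normal subgroup of $X$. The normal subgroup $G$ either contains it or centralises it. By regularity, $G$ is $N_L$ or $N_R$. ∎

**Proof of Theorem 4.** Let $\Omega$ be the set of embeddings. By Greither–Pareigis theory [7, Theorem 3], minimal structures correspond bijectively to regular subgroups $M\le\mathrm{Sym}(\Omega)$ such that $\Gamma$ normalises $M$ but no non-trivial proper subgroup of $M$. Identify $\Omega$ with a group $N$ so that $M=N_R$. Then $\Gamma\le\mathrm{Hol}(N)$, and Proposition 7 applies.

Suppose first that $\Gamma$ has a regular minimal normal subgroup $M_0$. Case (c) cannot occur. Any other regular minimal normal subgroup centralises $M_0$, so it equals $M_0^*=C_{\mathrm{Sym}(\Omega)}(M_0)$. Hence $M\in\{M_0,M_0^*\}$. The group $M_0$ always gives a minimal structure, and $M_0^*=M_0$ exactly when $M_0$ is abelian. By the first paragraph of the proof of Proposition 7, $M_0^*$ gives a minimal structure exactly when $\Gamma$ is primitive.

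Now suppose that $\Gamma$ has no regular minimal normal subgroup. Then only case (c) can occur, so let $\Gamma=S\wr\Pi$. The product decomposition of $\Omega$ is determined by $\Gamma$: the $i$-th coordinate is the set of orbits of the product of the socle factors other than the $i$-th.

Every admissible $M$ has the form $V_1\times\dots\times V_r$, where $V_i$ acts only on the $i$-th coordinate. Here $V_1$ is a regular elementary abelian subgroup of $\mathrm{Sym}(8)$ normalised by $S$, and it determines the other $V_i$ by conjugation. There are two choices for $V_1$. Each gives a group $M$ that is irreducible under $\Gamma$. ∎

## 6. Embeddings

The first step below is the semidirect product construction used by Bardakov and Gubarev [2].

**Lemma 8.** *Every skew brace $A$ embeds in a skew brace $B$ whose proper left ideals all meet $A$ trivially. If $A$ is finite, then $B$ can be chosen finite, with simple alternating additive group and exactly three left ideals.*

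**Proof.** Replace $A$ by $A\times\mathrm{Triv}(C_2\times C_2)$. Put $N=(A,\cdot)$ and $X=N\rtimes_\lambda(A,\circ)$. The maps $r(a)=(a,a)$ and $s(a)=(1,a)$ are injective homomorphisms $(A,\circ)\to X$. Identifying $a$ with $(a,1)$, we have
$$a=r(a)s(a)^{-1},\qquad a\circ b=r(a)\,b\,s(a)^{-1}.\tag{6.1}$$

Let $X$ act on $\Omega=X/s(A)\sqcup X$ by left multiplication. The action is faithful, $|\Omega|\ge20$, and $s(A)$ fixes the point $\omega=s(A)$. Both $N$ and $r(A)$ are complements to $s(A)$ in $X$, so both act freely on $\Omega$.

As an $r(A)$-set, $\Omega$ is therefore $r(A)\times F$ for some set $F$. Giving $F$ any group structure yields a regular subgroup $R\cong r(A)\times F$ of $\mathrm{Sym}(\Omega)$ containing $r(A)$.

Put $\Sigma=\mathrm{Sym}(\Omega)$ if $A$ is infinite, and $\Sigma=\mathrm{Alt}(\Omega)$ if $A$ is finite. In the finite case, $R$ and $N$ act freely and have non-cyclic Sylow $2$-subgroups. Each of their $2$-elements then has an even number of cycles, all of the same length. So in both cases $R$ and $X=N\,r(A)$ lie in $\Sigma$.

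We have an exact factorisation $\Sigma=R\Sigma_\omega$. By (6.1), $A$ is a sub-skew brace of $B=\mathcal B(R,\Sigma_\omega)$.

Let $Y$ be a left ideal of $B$ not contained in $\Sigma_\omega$. Since $\Sigma_\omega$ is maximal and normalises $Y$, we get $Y\trianglelefteq\Sigma$.

In the finite case this gives $Y=\Sigma$. As $\Sigma_\omega$ is simple, the left ideals are exactly $1$, $\Sigma_\omega$ and $\Sigma$. Also $N\cap\Sigma_\omega=1$.

In the infinite case, a left ideal containing some $1\ne a\in N$ is a normal subgroup of $\mathrm{Sym}(\Omega)$ with an element that moves every point. It equals $\mathrm{Sym}(\Omega)$, because the elements of a proper normal subgroup move fewer than $|\Omega|$ points (Baer–Schreier–Ulam; see [6, Section 8.1]). ∎

**Proof of Theorem 5.** The finite embedding is part of Lemma 8. Iterate the lemma to obtain $A=A_0\le A_1\le\cdots$, and let $U$ be the union.

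Let $I$ be a left ideal of $U$ containing some $1\ne a\in A_i$. For every $j>i$, the left ideal $I\cap A_j$ of $A_j$ meets $A_{j-1}$ non-trivially, so it equals $A_j$. Hence $I=U$, and $U$ is left-simple. If $A$ is finite, then every $A_j$ is finite, so $U$ is countable and locally finite. ∎
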